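# Hyperscaling and the minimal spanning tree in $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal spanning forest on $\mathbb Z^d$ is a single tree for $d=2$, has infinitely many trees for $d\ge 11$, and is predicted to be connected for $d\le 6$. We prove, in every dimension, that it is a single tree as soon as two standard correlation lengths of Bernoulli percolation are comparable. This hyperscaling hypothesis is expected to hold for $d\le5$ but is not known for any $d\ge3$, so our result in $\mathbb Z^3$ is conditional. We also show, with no hypothesis, that the number of trees is at most a power of an integrated two-arm probability. The proofs use neither planarity nor a gluing lemma. They rest on a bound for chains of pivotal edges with decreasing labels.

## 1. Introduction

Give the edges of $\mathbb Z^d$ independent uniform labels, and erase each edge that carries the largest label of some cycle. What remains is the minimal spanning forest. Newman and Stein [NS94, NS96] asked how many trees it has, and showed that this number determines the number of ground states of a highly disordered spin glass.

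The answer is known at the two ends. There is one tree in $\mathbb Z^2$ [CCN85, AM94], and Newman, Tassion and Wu [NTW17] extended this to slabs. Bai, Gu and Peres [BGP26] recently proved that there are infinitely many trees for $d\ge11$. They obtain the same conclusion in any dimension $d>6$ under the hypothesis that the critical two-point function is of order $|x|^{2-d}$. This confirms one half of the prediction of Jackson and Read [JR10] that the critical dimension is six.

The other half has had no comparable reduction to Bernoulli percolation. The arguments in the plane and in slabs use open circuits, which every path to infinity must cross, at least in projection. Circuits play no such role in $\mathbb Z^3$. The absence of percolation at criticality, now known in all dimensions (see [Gou26] for an account), cannot suffice either, since it also holds where the forest is disconnected.

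In this paper we supply such a reduction. Our hypothesis, called (U) below, says that once an annulus is crossed with high probability, the crossing cluster is unique with high probability at a comparable scale. Theorem 2.2 states that (U) implies that the forest is a single tree, with a polynomial rate in finite volume. **We do not prove (U) for any $d\ge3$, and the connectivity of the forest in $\mathbb Z^3$ remains open.** Theorem 3.1 is unconditional. It bounds the number of trees by the density of macroscopically pivotal edges, so the usual hyperscaling relation for these edges already forces finitely many trees.

The main difficulty is that uniqueness of Bernoulli clusters does not directly constrain the forest. A forest path might cross an annulus through a long sequence of small clusters, joined by edges with slowly decreasing labels. It would then never belong to a large cluster at a useful level. We show that such sequences are unlikely.

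Several ingredients come from earlier work. Using a closed surface to force an invasion to exhaust a cluster goes back to [CCN85, NTW17]. Our bridges are a version of the important pivotal edges of Garban, Pete and Schramm [GPS18]. Disjoint branches crossing a planar annulus were counted by Aizenman, Burchard, Newman and Wilson [ABNW99]. The factorial gain from ordering the labels is the device used for descending chains in point processes [DL05].

Section 2 gives the definitions, states the single tree result and sketches its proof. Section 3 treats chains of bridges and proves Theorem 3.1. Section 4 proves Theorem 2.2.

## 2. Background and First Main Result

### 2.1. Notation, conventions

Fix $d\ge2$. The labels $\omega(e)$ of the nearest-neighbor edges of $\mathbb Z^d$ are i.i.d. uniform on $[0,1]$, and we assume that they are distinct. We write $|x|$ for the sup norm, and set
$$B_n(x)=\{y:|y-x|\le n\},\qquad \partial B_n(x)=\{y:|y-x|=n\},\qquad A_{m,n}=\{y:m\le|y|\le n\}.$$
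The center is omitted when it is the origin.

An edge is *$p$-open* if $\omega(e)<p$. The *$p$-clusters of a set $S$* are the connected components of the graph formed by $S$ and the $p$-open edges with both ends in $S$. A *crossing* of $A_{m,n}$ is a path in $A_{m,n}$ from $\partial B_m$ to $\partial B_n$. Let $N_p(m,n)$ be the number of $p$-clusters of $A_{m,n}$ that meet both $\partial B_m$ and $\partial B_n$.

The letters $r,s,t$ always denote powers of two, and sums over them run over powers of two. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $d$ and, when (U) is assumed, on the constants in (U). For the Harris-FKG and BK inequalities we refer to [Gri99].

### 2.2. Minimal spanning forests

The minimal spanning forest $\mathcal F$ consists of the edges $e$ whose endpoints are not joined by an $\omega(e)$-open path. On $\mathbb Z^d$ this free forest coincides almost surely with the wired one [LPS06].

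Let $\mathcal F_N$ be the edge set of the minimal spanning tree of $B_N$ with $\partial B_N$ identified to a point. We view it as a forest on $B_N$, with the identification undone.

**Proposition 2.1** (see [LPS06]).

1. Every tree of $\mathcal F$ is infinite, and the number of trees is almost surely constant.
2. We have $\mathcal F_N\subset\mathcal F$, and each component of $\mathcal F_N$ contains exactly one vertex of $\partial B_N$.
3. A $p$-cluster of $B_N$ that avoids $\partial B_N$ lies in a single component of $\mathcal F_N$.

The constancy in Item 1 follows from ergodicity, and Item 3 from Kruskal's algorithm.

### 2.3. Two correlation lengths

Let $u_p(n)$ be the probability that a $p$-open path joins $B_n$ to $\partial B_{4n}$. Let $G_p(n)$ be the event that such a path exists and that $N_p(2n,3n)=1$. With $\inf\emptyset=\infty$, define
$$\ell_\delta(p)=\inf\{n\ge1:u_p(n)\ge1-\delta\},\qquad L_\eta(p)=\inf\{n\ge1:\mathbb P[G_p(n)]\ge1-\eta\}.$$
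Thus $\ell$ is the scale at which crossings become nearly certain, and $L$ is the scale at which they also become unique. Clearly $\ell_\eta\le L_\eta$. Our hypothesis is the reverse comparison.

> **(U)** For every $\eta>0$ there are $\delta\in(0,1)$ and $M<\infty$ such that $L_\eta(p)\le M\ell_\delta(p)$ for all $p\in[0,1]$.

Equivalently, annuli are blocked with probability at least $\delta$ at all scales below $L_\eta(p)/M$. This is a hyperscaling postulate of the kind studied in [BCKS99, Aiz97]. For $d=2$ it follows from Russo-Seymour-Welsh theory. For $3\le d\le5$, scaling theory predicts that both lengths are of order $(p-p_c)^{-\nu}$ as $p\downarrow p_c$. For $d\ge6$ the hypothesis is expected to fail.

### 2.4. Single tree result

**Theorem 2.2.** *Let $d\ge2$ and assume (U). Then the minimal spanning forest on $\mathbb Z^d$ is almost surely a single tree. Moreover, for all $N\ge m\ge1$,*
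$$\mathbb P[\,B_m\text{ lies in one component of }\mathcal F_N\,]\ \ge\ 1-C(m/N)^c. \tag{2.1}$$

*Remarks.*

1. The proof uses (U) for only one value of $\eta$, which depends on $d$.
2. Color $\partial B_N$ in any way, and give each vertex the color of the boundary vertex in its component of $\mathcal F_N$. By (2.1), the probability that some coloring separates two neighbors at the center is at most $CN^{-c}$. Under (U), domain walls in the model of [NS96] therefore have polynomially vanishing density.
3. Some uniqueness assumption is necessary for (2.1). If two different $p$-clusters of $B_N$ join $B_m$ to $\partial B_N$, then they lead to different components of $\mathcal F_N$.

We prove (2.1) by finding, in each annulus, an event of positive probability that merges all the forest paths coming from inside. There are two steps.

1. Call an edge an $r$-bridge if, at its own label, it joins two distinct clusters of radius $r$. In Section 3 we show that every long forest path has a long piece whose largest edge is an $r$-bridge. This requires only an upper bound on the density of bridges.

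2. Choose a level $p$ at which annuli of size $s\ll r$ are just becoming likely to be crossed. Under (U), $r$-bridges with labels above $p$ are rare. By Step 1, every forest path then contains a long $p$-open piece, and all these pieces lie in one $p$-cluster. Independently, with positive probability, a $p$-closed surface further out encloses this cluster. The forest must then span it.

## 3. Bridges and the Number of Trees

Hypothesis (U) is not used in this section. Write each edge as $e=\{x_e,x_e+v\}$ with $v$ a standard basis vector, and say that $e$ is *based* at $x_e$.

**Definition.** For $r\ge2$, the edge $e$ is an *$r$-bridge* if its endpoints lie in two different $\omega(e)$-clusters of $B_r(x_e)$, both of which meet $\partial B_r(x_e)$. By convention, every edge is a $1$-bridge.

This event depends only on the labels in $B_r(x_e)$. An $r$-bridge is also an $s$-bridge for every $s\le r$. By symmetry, the joint law of $\omega(e)$ and the indicator that $e$ is an $r$-bridge does not depend on $e$. Set
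$$k(r)=r^d\,\mathbb P[e\text{ is an }r\text{-bridge}],\qquad \kappa(r)=\sum_{s\le r}(s/r)^{1/2}k(s).$$

**Theorem 3.1.** *For every $d\ge2$, the number of trees of $\mathcal F$ is almost surely at most*
$$C\Big(1+\liminf_{r\to\infty}\kappa(r)\Big)^{d+1}.$$
*In particular, it is finite if $k$ is bounded.*

*Remark.* For $r\ge2$ we have $k(r)=r^d\int_0^1\pi_2(p,r)\,dp$. Here $\pi_2(p,r)$ is the probability that, with $e$ deleted, its endpoints lie in distinct $p$-clusters of $B_r(x_e)$ that reach the boundary. Boundedness of $k$ is thus an integrated form of Kesten's planar scaling relation [Kes87]. Heuristically, $k(r)$ is of order one for $d<6$ and of order $r^{d-6}$ for $d>6$.

### 3.1. Chains of bridges

An *$r$-chain* is a finite sequence $(e_1,s_1),\dots,(e_T,s_T)$ with the following properties:

- $s_i\le r$, and $e_i$ is an $s_i$-bridge;
- $\omega(e_1)>\dots>\omega(e_T)$;
- consecutive boxes $Q_i=B_{2s_i}(x_{e_i})$ intersect.

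Its *span* is the diameter of $\bigcup_iQ_i$.

**Lemma 3.2.** *There is $C_1=C_1(d)$ such that, for every $r$ and every integer $n\ge4r$,*
$$\mathbb P[\text{some }r\text{-chain with all edges based in }B_{10n}\text{ has span at least }n]\le C_1\kappa(r)\frac rn .$$

*Proof.* We first extract from such a chain many independent bridges of a single scale. Choose indices $a\le b$ such that $Q_a\cup Q_b$ has diameter at least $n$. Among the subsequences from $a$ to $b$ that are chains, take a shortest one. Its nonconsecutive boxes are disjoint, since otherwise the terms between them could be deleted. The diameters $4s_i$ of its boxes sum to at least $n$. Keep the shortest initial piece with this last property. Since $4r\le n$, this piece satisfies
$$n\le\sum_i4s_i\le2n. \tag{3.1}$$

Set $w_s=c_0(s/r)^{1/(2d+2)}$, with $c_0=c_0(d)>0$ chosen so that $\sum_{s\le r}w_s\le1$. By (3.1), some scale $s$ occurs at least $w_sn/(4s)$ times. At least half of these occurrences have positions of the same parity, and their boxes are pairwise disjoint. Put
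$$m=\lceil w_sn/(8s)\rceil\le n.$$
We obtain $s$-bridges $f_1,\dots,f_m$ with decreasing labels and pairwise disjoint boxes $B_{2s}(x_{f_i})$, such that
$$x_{f_1}\in B_{10n},\qquad \sum_{i<m}|x_{f_{i+1}}-x_{f_i}|\le2n. \tag{3.2}$$
The last inequality follows from (3.1), because consecutive base points of a chain are at distance at most $2s_i+2s_{i+1}$.

Now fix edges $f_1,\dots,f_m$ with disjoint boxes. The pairs formed by their labels and their bridge indicators are i.i.d. Hence they are all $s$-bridges, with decreasing labels, with probability
$$\frac{(k(s)s^{-d})^m}{m!}.$$
The number of sequences of edges satisfying (3.2) is at most
$$d^m(21n)^d\,e^{2m}\Big(\sum_{v\in\mathbb Z^d}e^{-|v|m/n}\Big)^{m-1}\le C^m n^d(n/m)^{d(m-1)}\le C^m(n/m)^{dm}.$$
Since $m!\ge(m/e)^m$, the probability that a sequence as above exists at scale $s$ is at most $b_s^m$, where
$$b_s=\frac{Ck(s)n^d}{s^dm^{d+1}}\le Ck(s)\,w_s^{-(d+1)}\frac sn\le Ck(s)\Big(\frac sr\Big)^{1/2}\frac rn .$$
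A probability bounded by $b_s^m$ is also bounded by $b_s$. Summing over $s\le r$ completes the proof. $\square$

### 3.2. Trimming a forest path

The next lemma is deterministic.

**Lemma 3.3.** *Let $\sigma$ be a self-avoiding path in $\mathcal F$ from $v$ to $w$, with $|v-w|\ge2n$. Suppose that every $r$-chain formed by edges of $\sigma$ has span less than $n$. Then $\sigma$ has a subpath from $v'$ to $w'$, with $|v'-v|<n$ and $|w'-w|<n$, whose edge of largest label is an $r$-bridge.*

*Proof.* We shorten $\sigma$ repeatedly, keeping its two ends at distance less than $n$ from $v$ and $w$ respectively. The ends are then distinct, so the current path has an edge. Let $g$ be its edge of largest label. If $g$ is an $r$-bridge, we stop.

Otherwise, let $s<r$ be the largest scale at which $g$ is an $s$-bridge, and put $Q=B_{2s}(x_g)$. Deleting $g$ splits the current path into two $\omega(g)$-open pieces, each possibly a single vertex. Since $g\in\mathcal F$, its endpoints lie in different $\omega(g)$-clusters of $Q$. Since $g$ is not a $2s$-bridge, one of these clusters misses $\partial Q$. The corresponding piece of the path is therefore contained in $Q$.

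Remove that piece together with $g$, and record the pair $(g,s)$ at the end of the path that has moved. Both the old and the new position of this end lie in $Q$.

The labels of the recorded edges decrease. The pairs recorded at a given end thus form an $r$-chain, whose boxes contain the original and the current position of that end. By assumption these positions are at distance less than $n$, so the procedure can continue. Each step shortens the path, so the procedure stops. $\square$

### 3.3. Proof of Theorem 3.1

Fix $r$, and put $n=\lceil4+4C_1\kappa(r)\rceil\,r$. By Lemma 3.2, with probability at least $3/4$, every $r$-chain based in $B_{10n}$ has span less than $n$. The expected number of $r$-bridges based in $B_{10n}$ is at most
$$d(21n)^dk(r)r^{-d}\le C(1+\kappa(r))^{d+1}.$$
By Markov's inequality, with probability at least $1/2$ there is no chain of span $n$ or more and there are at most $C(1+\kappa(r))^{d+1}$ such bridges.

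Every tree that meets $B_n$ is infinite, so it contains a path in $B_{3n}$ from $B_n$ to $\partial B_{3n}$. On the event just described, Lemma 3.3 shows that this path contains an $r$-bridge. Different trees contain different edges. Hence, with probability at least $1/2$, at most $C(1+\kappa(r))^{d+1}$ trees meet $B_n$.

Let $r\to\infty$ along a sequence attaining the lower limit of $\kappa$. The bound in the theorem then holds with probability at least $1/2$. It holds almost surely because the number of trees is almost surely constant. $\square$

## 4. Proof of Theorem 2.2

The following lemma contains everything we use from (U). It is proved in Section 4.3.

**Lemma 4.1.** *Assume (U). There are $\delta>0$ and levels $p(s)\in(0,1)$, for $s=1,2,4,\dots$, with the following properties.*

1. *$u_{p(s)}(s)\le1-\delta$.*
2. *$\mathbb P[N_p(n,2n)\ge2]\le Ce^{-cn/s}$ for all $p\ge p(s)$ and $n\ge1$.*
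3. *$\mathbb P[e\text{ is an }r\text{-bridge},\ \omega(e)\ge p(s)]\le Cs^{-d}e^{-cr/s}$ for all $r\ge16s$.*
4. *$\sup_rk(r)<\infty$.*

We first deduce the theorem. Let $K\ge16$ be a power of two, to be chosen below. Given $s$, set
$$r=Ks,\qquad n=K^2s,\qquad p=p(s),$$
and consider four events.

- $E_1$: every $r$-chain with all edges based in $A_{n,5n}$ has span less than $n$.
- $E_2$: every $r$-bridge based in $A_{n,5n}$ has label less than $p$.
- $E_3$: $N_p(2n,4n)\le1$.
- $E_4$: $N_p(6n,7n)=0$.

Write $E(s)$ for their intersection.

**Claim.** On $E(s)$, for every $N\ge7n$, the box $B_n$ lies in one component of $\mathcal F_N$.

*Proof of Claim.* Let $x\in B_n$. The path in $\mathcal F_N$ from $x$ to $\partial B_N$ contains a crossing $\sigma_x$ of $A_{n,5n}$. This is a path in $\mathcal F$ by Proposition 2.1.

By $E_1$ and Lemma 3.3, $\sigma_x$ has a subpath from $B_{2n}$ to the complement of $B_{4n}$ whose largest edge is an $r$-bridge. By $E_2$, this edge has label less than $p$. The subpath is therefore $p$-open, and it contains a $p$-open crossing of $A_{2n,4n}$.

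By $E_3$, the crossings obtained for all $x\in B_n$ lie in a single $p$-cluster $\mathcal C$ of $B_N$. By $E_4$, this cluster does not reach $\partial B_{7n}$, so it avoids $\partial B_N$. Proposition 2.1 places $\mathcal C$ in one component of $\mathcal F_N$. Each $x\in B_n$ is joined to $\mathcal C$ in $\mathcal F_N$, which proves the claim. $\square$

We now bound the probability of $E(s)$ from below. Item 4 of Lemma 4.1 shows that $\kappa$ is bounded. Lemma 3.2 and Items 3 and 2 then give
$$\mathbb P[E_1^c]\le C/K,\qquad \mathbb P[E_2^c]\le CK^{2d}e^{-cK},\qquad \mathbb P[E_3^c]\le Ce^{-cK^2}.$$
Fix $K$, independently of $s$, so that these three bounds sum to at most $1/2$.

Next cover $\partial B_{13n/2}$ by at most $CK^{2d}$ boxes $B_s(z)$ centered on it. A $p$-open crossing of $A_{6n,7n}$ joins one of these boxes $B_s(z)$ to $\partial B_{4s}(z)$. By Item 1 and the Harris-FKG inequality,
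$$\mathbb P[E_4]\ge\delta^{CK^{2d}}.$$
The events $E_1,E_2,E_3$ depend only on the labels in $A_{n-r,5n+r}$, while $E_4$ depends only on those in $A_{6n,7n}$. Hence
$$\mathbb P[E(s)]\ge c_1:=\tfrac12\delta^{CK^{2d}}>0\qquad\text{for every }s.$$

The event $E(s)$ depends only on the labels in $A_{n/2,7n}$, so the events $E(16^j)$, $j\ge0$, are independent. At least $\log_{16}(N/m)-C$ values of $j$ satisfy $m\le K^216^j\le N/7$. By the claim, if $E(16^j)$ occurs for any one of them, then $B_m$ lies in one component of $\mathcal F_N$. This proves (2.1).

Since $\mathcal F_N\subset\mathcal F$, letting $N\to\infty$ shows that each box $B_m$ almost surely lies in a single tree of $\mathcal F$. $\square$

### 4.1. Renormalization input

The next lemma is the usual static renormalization. We include its proof for our choice of good event.

**Lemma 4.2.** *There are $\eta_0,c,C>0$, depending only on $d$, such that if $\mathbb P[G_p(m)]\ge1-\eta_0$, then*
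$$\mathbb P[N_p(n,2n)\ge2]\le Ce^{-cn/m}\qquad\text{for all }n\ge1.$$

*Proof.* We may assume that $n\ge100m$. Call $z\in\mathbb Z^d$ *good* if the translate of $G_p(m)$ by $mz$ occurs, and *bad* otherwise. For good $z$, let $\mathcal C_z$ be the unique crossing cluster of $mz+A_{2m,3m}$. Every $p$-open path from $B_{2m}(mz)$ to distance $3m$ from $mz$ meets $\mathcal C_z$.

In particular, suppose that $z,z'$ are good and $|z-z'|=1$. A $p$-open path from $B_m(mz')$ to $\partial B_{4m}(mz')$ meets both $\mathcal C_z$ and $\mathcal C_{z'}$. These two clusters are therefore joined inside $B_{4m}(mz')$.

Put $a=\lceil1.2n/m\rceil$ and $b=\lfloor1.8n/m\rfloor$. Let $D$ consist of $B_a$ and all sites joined to it by a nearest-neighbor path that is bad outside $B_a$. The states of sites at mutual distances at least $9$ are independent, so any $l$ given sites are all bad with probability at most $\eta_0^{l/17^d}$. For small $\eta_0$, counting paths gives
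$$\mathbb P[D\subset B_{b-1}]\ge1-Ce^{-cn/m}.$$

Suppose that $D\subset B_{b-1}$. Let $\Gamma$ be the set of sites outside $D$ that are adjacent to $D$ and joined to infinity off $D$. All sites of $\Gamma$ are good, and $\Gamma\subset B_b\setminus B_a$. Because $D$ is finite and connected, $\Gamma$ is connected under steps of sup norm one [DP96, Tim13]. The clusters $\mathcal C_z$, $z\in\Gamma$, thus lie in one $p$-cluster of $A_{n,2n}$.

Partition $\mathbb Z^d$ into the cells $mz+[0,m)^d$. A $p$-open crossing of $A_{n,2n}$ induces a nearest-neighbor path of cells from $B_a$ to the complement of $B_b$. It therefore visits the cell of some $z\in\Gamma$, and so meets $\mathcal C_z$. Hence $N_p(n,2n)\le1$. $\square$

### 4.2. Counting bridges

**Lemma 4.3.** *For every $s$ and every $p<1$,*
$$\mathbb P[e\text{ is an }8s\text{-bridge},\ \omega(e)<p]\le\frac{s^{-d}}{1-u_p(s)}.$$

*Proof.* Add the $p$-open edges of $B_{4s}$ one at a time, in increasing order of their labels. Call a current cluster *long* if it meets both $B_s$ and $\partial B_{4s}$. A step is a *birth* if it joins two clusters that are not long into a long one. It is a *merger* if it joins two different long clusters.

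The number of long clusters starts at zero, increases by one at a birth, decreases by one at a merger, and is otherwise unchanged. So there are at most as many mergers as births.

The cluster created at a birth is disjoint from all clusters that were already long, and hence from those created at earlier births. Thus $j$ births produce $j$ disjoint $p$-open paths from $B_s$ to $\partial B_{4s}$. By the BK inequality, the expected number of births is at most
$$\sum_{j\ge1}u_p(s)^j\le\frac1{1-u_p(s)}.$$

Finally, let $e$ have both ends in $B_s$, so that $B_{4s}\subset B_{8s}(x_e)$. If $e$ is an $8s$-bridge with label less than $p$, then adding it is a merger. There are at least $s^d$ edges with both ends in $B_s$, and the lemma follows by symmetry. $\square$

### 4.3. Proof of Lemma 4.1

Apply (U) with $\eta=\eta_0$ to obtain $\delta$ and $M$. For each $t$, the function $p\mapsto u_p(t)$ is continuous and increases strictly from $0$ to $1$. Let $q(t)$ be the level at which it equals $1-\delta$, and set
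$$p(s)=\min_{t\le s}q(t).$$
These levels are nonincreasing in $s$, and Item 1 is immediate.

If $p\ge p(s)$, then $\ell_\delta(p)\le s$, and so $L_{\eta_0}(p)\le Ms$. Item 2 now follows from Lemma 4.2.

For Item 3, let $r\ge16s$ and $2\le t\le s$. Suppose that $e$ is an $r$-bridge with label $p\in[p(t),p(t/2))$. Then $e$ is a $4t$-bridge, and two different $p$-clusters cross the annulus $x_e+A_{r/2,r}$. Given $\omega(e)=p$, these two events depend on disjoint sets of edges. Item 2 bounds the conditional probability of the second by $Ce^{-cr/t}$. Lemma 4.3 and Item 1, both at scale $t/2$, then give
$$\begin{aligned}
&\mathbb P[e\text{ is an }r\text{-bridge},\ p(t)\le\omega(e)<p(t/2)]\\
&\qquad\le Ce^{-cr/t}\,\mathbb P[e\text{ is a }4t\text{-bridge},\ \omega(e)<p(t/2)]\ \le\ Ct^{-d}e^{-cr/t}.
\end{aligned}$$
Labels in $[p(1),1]$ contribute at most $Ce^{-cr}$, by Item 2 alone. Summing over these ranges,
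$$\mathbb P[e\text{ is an }r\text{-bridge},\ \omega(e)\ge p(s)]\le C\sum_{t\le s}t^{-d}e^{-cr/t}\le Cs^{-d}e^{-cr/s}.$$

For Item 4, we may assume that $r\ge16$, and we take $s=r/16$. By Item 3, labels at least $p(s)$ contribute at most $Cs^{-d}$ to the probability that $e$ is an $r$-bridge. An $r$-bridge is an $8s$-bridge, so by Lemma 4.3 and Item 1 the smaller labels contribute at most $s^{-d}/\delta$. Hence $k(r)\le C$. $\square$
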